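\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P_r}
\newcommand{\TT}{\mathcal T_r}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A sharp Picone identity for non-homogeneous operators and the converse of the D\'iaz--Sa\'a inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all convex Lagrangians, with no homogeneity, symmetry or smoothness assumption, for which the Picone inequality of order $r>1$ holds. They are the suprema of functions $\xi\mapsto(\ell\cdot\xi)_+^r-c$. If $N=1$ or $r>2$, this condition is also necessary and sufficient for the integral inequality of D\'iaz and Sa\'a and, under mild structural assumptions, for the Brezis--Oswald uniqueness theorem. If $N\ge2$ and $1<r\le2$, it is not necessary, and no pointwise criterion exists. For the $p(x)$-Laplacian, the known range $r\le p_-$ is optimal, and $r$ cannot be replaced by a non-constant $C^1$ exponent $p(x)$.
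\end{abstract}

\section{Introduction and main results}

The purpose of this paper is to find exactly which variational operators satisfy a Picone inequality and which satisfy a D\'iaz--Sa\'a inequality.

Picone's identity \cite{P} was extended to the $p$-Laplacian by Allegretto and Huang \cite{AH}, in the form
$$|\nabla u|^{p-2}\nabla u\cdot\nabla\Big(\frac{v^p}{u^{p-1}}\Big)\le|\nabla v|^p,\qquad u,v>0.$$
Its symmetrized integral version is the inequality of D\'iaz and Sa\'a \cite{DS}, which carries the uniqueness theorem of Brezis and Oswald \cite{BO} over to quasilinear equations. For a differentiable, convex, $p$-homogeneous $A$ and $1<r\le p$, Brasco and Franzina \cite{BF2} proved
\begin{equation}\label{old}
\frac1p\nabla A(\nabla u)\cdot\nabla\Big(\frac{v^r}{u^{r-1}}\Big)\le A(\nabla v)^{\frac rp}A(\nabla u)^{\frac{p-r}p}.
\end{equation}
They showed that \eqref{old} is equivalent to the pointwise convexity of $v\mapsto A(\nabla v^{1/r})$, and that this convexity fails for $r>p$. Arora, Giacomoni and Warnault \cite{AGW} established \eqref{old} for $p(x)$-homogeneous integrands. They deduced the D\'iaz--Sa\'a inequality for $r\le p_-=\inf p$, which Tak\'a\v c and Giacomoni \cite{TG} had obtained by convexity. Later, Mosconi \cite{M} removed differentiability in the homogeneous case, and Bobkov and Tanaka \cite{BT} found variants adapted to the $(p,q)$-Laplacian. For uniqueness theorems with operators of Orlicz type, see \cite{BFMST,CGSS}.

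These results concern Lagrangians built from homogeneous or radial pieces. To our knowledge, neither the full class of admissible Lagrangians nor a converse of the integral inequality has been obtained before.

We first fix the notation. Let $\Omega\subset\R^N$ be a nonempty open set, $r>1$ and $r'=r/(r-1)$. A \emph{Lagrangian} is a convex function $A:\R^N\to[0,\infty)$ with $A(0)=0$. Its subdifferential is $\partial A$ and its Legendre transform is $A^*:\R^N\to[0,\infty]$.

\begin{define}
$\PP$ is the class of Lagrangians which are the supremum of a family of functions $\xi\mapsto(\ell\cdot\xi)_+^r-c$, with $\ell\in\R^N$ and $c\ge0$.
\end{define}

In Section 2 we prove the following result.

\begin{thm}[Picone identity]\label{picone}
For a Lagrangian $A$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $A\in\PP$.
\item $F(s,z)=A(s^{-1/r'}z)$ is convex on $(0,\infty)\times\R^N$.
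\item For all positive differentiable $u,v$, at every point and for every $\zeta\in\partial A(\nabla u)$,
\begin{equation}\label{pic}
\zeta\cdot\nabla\Big(\frac{v^r}{u^{r-1}}-u\Big)\le r\big(A(\nabla v)-A(\nabla u)\big).
\end{equation}
\item For every $\zeta\in\R^N$, the function $s\mapsto A^*(s^{1/r'}\zeta)$ is concave on $(0,\infty)$.
\end{enumerate}
If $A\in C^2(\R^N)$, they are also equivalent to
\begin{enumerate}[label={\rm(\alph*)},resume]
\item $(\nabla A(\xi)\cdot\xi)\,D^2A(\xi)\ge(r-1)\,\nabla A(\xi)\otimes\nabla A(\xi)$ for every $\xi$.
\end{enumerate}
\end{thm}

Inequality \eqref{old} is a special case, and the remainder in \eqref{pic} is explicit; see Remarks \ref{examples} and \ref{remainder}.

Next we consider integrands $A:\Omega\times\R^N\to[0,\infty)$ such that
\begin{itemize}
\item[$(A1)$] $A(x,\cdot)$ is a Lagrangian for a.e.\ $x$, and $A(\cdot,\xi)\in L^1_{loc}(\Omega)$ for every $\xi$.
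\end{itemize}
A pair $(u_0,u_1)$ is \emph{admissible} if both functions are positive and locally Lipschitz in $\Omega$ and they coincide outside a compact subset of $\Omega$. We say that $A$ satisfies $(DS_r)$ if
\begin{equation}\label{ds}
\int_\Omega\Big[\zeta_0\cdot\nabla\Big(\frac{u_0^r-u_1^r}{u_0^{r-1}}\Big)+\zeta_1\cdot\nabla\Big(\frac{u_1^r-u_0^r}{u_1^{r-1}}\Big)\Big]dx\ge0
\end{equation}
for every admissible pair and all measurable $\zeta_i\in\partial A(x,\nabla u_i)$. The small class of test pairs makes the necessity statements below stronger.

\begin{thm}[D\'iaz--Sa\'a inequality and its converse]\label{main}
Assume $(A1)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $A(x,\cdot)\in\PP$ for a.e.\ $x$, then $(DS_r)$ holds. In fact the integrand in \eqref{ds} is nonnegative a.e.\ for all positive $u_0,u_1\in W^{1,1}_{loc}(\Omega)$ with $u_0/u_1$ and $u_1/u_0$ locally bounded.
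\item Assume $(DS_r)$. If $N=1$ or $r>2$, then $A(x,\cdot)\in\PP$ for a.e.\ $x$. For all $N$ and $r$, the following holds for a.e.\ $x$: the functions $s\mapsto A(x,s^{1/r}\xi)$, $\xi\in\R^N$, are convex on $[0,\infty)$, and if $A(x,\xi)=o(|\xi|^2)$ as $\xi\to0$, then $A(x,\cdot)\in\PP$.
\item For all $N$ and $r$, we have $A(x,\cdot)\in\PP$ for a.e.\ $x$ if and only if $b(x)A(x,\xi)$ satisfies $(DS_r)$ for every smooth $b$ with $0<\inf b\le\sup b<\infty$.
\end{enumerate}
\end{thm}

The main point is (ii), proved in Section 3. It is not a routine localization, since convexity of an integral functional does not in general force convexity of the integrand (see \cite{KY} for the vectorial case). Indeed, we show in Section 4 that the range in (ii) cannot be enlarged.

\begin{thm}\label{counter}
Let $N\ge2$ and $1<r\le2$. There is a smooth, uniformly convex Lagrangian $A\notin\PP$ of quartic growth which satisfies $(DS_r)$ in every open set. Moreover, there is no class $\mathcal C$ of Lagrangians such that, for all integrands satisfying $(A1)$, property $(DS_r)$ is equivalent to $A(x,\cdot)\in\mathcal C$ for a.e.\ $x$.
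\end{thm}

Thus \emph{the D\'iaz--Sa\'a inequality has a pointwise criterion if and only if $N=1$ or $r>2$, and the criterion is then the Picone inequality.}

In Section 5 we study the problem
\begin{equation}\label{bvp}
-\dv a(x,\nabla u)=f(x,u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $a=\nabla_\xi A$, under the additional assumption
\begin{itemize}
\item[$(A2)$] $\Omega$ is bounded, $A(x,\cdot)\in C^1(\R^N)$ for a.e.\ $x$, and there are $p_0>1$, $C_0>0$ and $k_0\in L^1(\Omega)$ such that
$$|\xi|^{p_0}+A(x,\pm2\xi)\le C_0A(x,\xi)+k_0(x).$$
\end{itemize}
Set $\E(u)=\int_\Omega A(x,\nabla u)\,dx$ and $X=\{u\in W_0^{1,p_0}(\Omega):\E(u)<\infty\}$. A \emph{solution} of \eqref{bvp} is a function $u\in X\cap L^\infty$, positive a.e., with $\int_\Omega a(x,\nabla u)\cdot\nabla\varphi=\int_\Omega f(x,u)\varphi$ for all $\varphi\in X\cap L^\infty$. Throughout the paper, for nonnegative $u_0,u_1$ and $\theta\in[0,1]$ we write
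\begin{equation}\label{path}
u_\theta=\big((1-\theta)u_0^r+\theta u_1^r\big)^{1/r}.
\end{equation}

\begin{thm}\label{bo}
Under $(A1)$ and $(A2)$, the following are equivalent.
\begin{itemize}
\item[$(U_r)$] Problem \eqref{bvp} has at most one solution whenever $f$ is a Carath\'eodory function, bounded on each $\Omega\times(0,M]$, such that $t\mapsto f(x,t)/t^{r-1}$ is strictly decreasing for a.e.\ $x$.
\item[$(H_r)$] $\E(u_\theta)\le(1-\theta)\E(u_0)+\theta\E(u_1)$ for all nonnegative $u_0,u_1\in X\cap L^\infty$ and $\theta\in[0,1]$.
\end{itemize}
Both hold if $A(x,\cdot)\in\PP$ for a.e.\ $x$, and both imply $(DS_r)$. In particular, if $N=1$ or $r>2$, then $(U_r)$ holds if and only if $A(x,\cdot)\in\PP$ for a.e.\ $x$.
\end{thm}

No regularity of $\partial\Omega$ and no Hopf lemma are needed. For the model operator of \cite{AGW,TG} we obtain the following.

\begin{cor}\label{px}
Let $\Omega$ be bounded and $A(x,\xi)=|\xi|^{p(x)}/p(x)$, where $p\in L^\infty(\Omega)$ and $p_-=\operatorname{ess\,inf}p>1$.
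\begin{enumerate}[label={\rm(\roman*)}]
\item Each of $(DS_r)$ and $(U_r)$ holds if and only if $r\le p_-$.
\item If $\Omega$ is connected and $p\in C^1(\Omega)$ is not constant, there are $\ep>0$ and $h\in L^\infty(\Omega)$ such that \eqref{bvp} has two distinct solutions for
$$f(x,t)=\ep+h(x)t^{p(x)-1}-\ep t^{2p(x)-1},$$
although $f(x,t)/t^{p(x)-1}$ is strictly decreasing in $t$.
\end{enumerate}
\end{cor}

\section{Picone identity and D\'iaz--Sa\'a inequality}

\subsection{Picone identity}

With $t=v/u$, $\xi=\nabla u$ and $\eta=\nabla v$, condition (c) says that
\begin{equation}\label{alg}
rt^{r-1}\zeta\cdot\eta-(r-1)t^r\zeta\cdot\xi-\zeta\cdot\xi\le r\big(A(\eta)-A(\xi)\big)
\end{equation}
for all $t>0$, $\xi,\eta\in\R^N$ and $\zeta\in\partial A(\xi)$. Note also that, for $u>0$,
\begin{equation}\label{AF}
A(\nabla u)=F\big(u^r,\tfrac1r\nabla(u^r)\big).
\end{equation}
If $A\in C^2$, we define
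$$G_A(\xi,\eta,\psi)=D^2A(\xi)\eta\cdot\eta-2(r-1)\psi\,\nabla A(\xi)\cdot\eta+(r-1)\psi^2\,\nabla A(\xi)\cdot\xi.$$
The path $(u^r+r\theta u^{r-1}\phi)^{1/r}$ has first and second derivatives $\phi$ and $-(r-1)\phi^2/u$ at $\theta=0$. Hence
\begin{equation}\label{second}
\frac{d^2}{d\theta^2}\Big|_{\theta=0}A\big(\nabla(u^r+r\theta u^{r-1}\phi)^{1/r}\big)=G_A(\nabla u,\nabla\phi,\phi/u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{picone}]
(a)$\Rightarrow$(b). The function $F$ is a supremum of functions $s\,(\ell\cdot z/s)_+^r-c$. These are convex, being perspective functions minus constants.

(b)$\Rightarrow$(c). Let $(s_\theta,z_\theta)=(1-\theta)(1,\xi)+\theta(t^r,t^{r-1}\eta)$ and $\xi_\theta=s_\theta^{-1/r'}z_\theta$. Then $\xi_0=\xi$, $\xi_1=\eta$, and
$$\theta\big(A(\eta)-A(\xi)\big)\ge A(\xi_\theta)-A(\xi)\ge\zeta\cdot(\xi_\theta-\xi).$$
The derivative of $\xi_\theta$ at $0$ is $t^{r-1}\eta-\frac{r-1}rt^r\xi-\frac1r\xi$. Dividing by $\theta\to0$ gives \eqref{alg}.

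(c)$\Rightarrow$(a). We show that at each $\xi$ the function $A$ is touched from below by a function of the required form. If $A(\xi)=0$, take the zero function. Otherwise let $\zeta\in\partial A(\xi)$ and $\mu=\zeta\cdot\xi\ge A(\xi)>0$. Taking the supremum over $t$ in \eqref{alg}, we get
$$A(\eta)\ge\frac{(\zeta\cdot\eta)_+^r}{r\mu^{r-1}}-\Big(\frac\mu r-A(\xi)\Big)\qquad\text{for all }\eta,$$
with equality at $\eta=\xi$. The choice $\eta=0$ shows that $\mu/r-A(\xi)\ge0$.

(b)$\Leftrightarrow$(d). We have
$$A^*(s^{1/r'}\zeta)=\sup_z\big(\zeta\cdot z-F(s,z)\big),\qquad F(s,z)=\sup_\zeta\big(\zeta\cdot z-A^*(s^{1/r'}\zeta)\big).$$
A partial supremum of a jointly concave function is concave, and a supremum of convex functions is convex. This gives both implications.

(b)$\Leftrightarrow$(e). By \eqref{AF} and \eqref{second}, $F$ is convex if and only if $G_A\ge0$. If $\nabla A(\xi)\cdot\xi>0$, minimizing over $\psi$ shows that $G_A(\xi,\cdot,\cdot)\ge0$ is equivalent to (e) at $\xi$. Otherwise $A(\xi)=0$, so $\nabla A(\xi)=0$ and both conditions hold at $\xi$.
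\end{proof}

\begin{remark}\label{examples}
By (b), $\PP$ is stable under sums, positive multiples and finite pointwise limits. It is also stable under $A\mapsto\Psi\circ A$ for convex $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. By (d), it is stable under infimal convolution.

If $H$ is a positively $1$-homogeneous Lagrangian, then $H$ is a supremum of linear forms, so $H^r\in\PP$. Therefore a Lagrangian $\Phi(H(\xi))$ belongs to $\PP$ as soon as $s\mapsto\Phi(s^{1/r})$ is convex. Finally, if $A$ is $p$-homogeneous, then $A^{1/p}$ is convex, and \eqref{pic} applied to $A^{r/p}$ is \eqref{old}. This recovers the inequality of \cite[Theorem 1.1]{AGW}.
\end{remark}

\begin{remark}\label{remainder}
Let $A\in\PP$ and $t=v/u$. Since $A(\nabla u)+A^*(\zeta)=\zeta\cdot\nabla u$, the right side of \eqref{pic} minus the left side equals
\begin{multline*}
r\big[A(\nabla v)+A^*(t^{r-1}\zeta)-t^{r-1}\zeta\cdot\nabla v\big]\\
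+r\big[A^*(\zeta)+\tfrac{t^r-1}{r'}\,\zeta\cdot\nabla u-A^*(t^{r-1}\zeta)\big].
\end{multline*}
The first bracket is nonnegative by Fenchel's inequality. The second is nonnegative by \eqref{alg}, after optimizing in $\eta$. Equality holds in \eqref{pic} exactly when both vanish.
\end{remark}

\subsection{The D\'iaz--Sa\'a inequality as a convexity property}

Assume $(A1)$. By convexity, $\sup_{|\xi|\le R}A(\cdot,\xi)$ is locally integrable for each $R$. So the fields $\zeta_i$ in \eqref{ds} are locally integrable. Such fields exist: take the subgradient of least norm. Lebesgue's differentiation theorem for functions with values in $C(\overline B_R)$ shows that a.e.\ $x_0\in\Omega$ satisfies
\begin{equation}\label{leb}
\lim_{\rho\to0}\rho^{-N}\int_{B_\rho(x_0)}\sup_{|\xi|\le R}|A(x,\xi)-A(x_0,\xi)|\,dx=0\quad\text{for every }R.
\end{equation}

\begin{Lem}\label{conv}
$(DS_r)$ holds if and only if, for every admissible pair coinciding outside a compact set $K$, the function $e(\theta)=\int_KA(x,\nabla u_\theta)\,dx$ is convex on $[0,1]$.
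\end{Lem}

\begin{proof}
The map $\theta\mapsto u_\theta$ is smooth with values in the Lipschitz functions near $K$, and its derivative is $\dot u_\theta=(u_1^r-u_0^r)/(ru_\theta^{r-1})$. Hence $e$ is Lipschitz. Choose measurable $\zeta_\theta\in\partial A(x,\nabla u_\theta)$ and set $d(\theta)=\int\zeta_\theta\cdot\nabla\dot u_\theta$. As $\sigma\to\theta$,
\begin{equation}\label{sub}
e(\sigma)-e(\theta)\ge\int\zeta_\theta\cdot\nabla(u_\sigma-u_\theta)=(\sigma-\theta)d(\theta)+o(|\sigma-\theta|).
\end{equation}
In particular $e'=d$ a.e. For the pair $(u_\theta,u_\sigma)$, the integral in \eqref{ds} equals $r(\theta-\sigma)(d(\theta)-d(\sigma))$. Thus $(DS_r)$ makes $d$ nondecreasing and $e$ convex. Conversely, if $e$ is convex, \eqref{sub} gives $d(0)\le e(1)-e(0)\le d(1)$, which implies \eqref{ds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (iii)]
For (i), write \eqref{alg} for $(u,v)=(u_0,u_1)$ and for $(u,v)=(u_1,u_0)$, and add the two inequalities. The ``only if'' part of (iii) follows, because $\PP$ is a cone.

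For the ``if'' part, let $x_0$ satisfy \eqref{leb} and let $(s_i,z_i)\in(0,\infty)\times\R^N$, $i=0,1$. Choose an admissible pair with $u_i^r=s_i+rz_i\cdot(x-x_0)$ near $x_0$. Apply Lemma \ref{conv} to $bA$ and let $b$ tend boundedly to the indicator function of a small ball $B_\rho(x_0)$. We find that $\theta\mapsto\int_{B_\rho(x_0)}A(x,\nabla u_\theta)\,dx$ is convex. Divide by $|B_\rho|$ and let $\rho\to0$. Then $\theta\mapsto A(x_0,\nabla u_\theta(x_0))$ is convex. By \eqref{AF}, this is condition (b) for $A(x_0,\cdot)$.
\end{proof}

\section{Necessity of the Picone inequality}

\subsection{Preliminary results}

We write $\langle\cdot\rangle$ for the mean value of a periodic function. Let $\TT$ be the class of Lagrangians $B$ such that $\theta\mapsto\langle B(\nabla w_\theta)\rangle$ is convex on $[0,1]$ whenever $w_0,w_1$ are positive, Lipschitz and periodic with respect to a common lattice of $\R^N$. Here $w_\theta$ is defined as in \eqref{path}.

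\begin{Lem}\label{freeze}
If $(DS_r)$ holds and $x_0$ satisfies \eqref{leb}, then $A(x_0,\cdot)\in\TT$.
\end{Lem}

\begin{proof}
Let $w_0,w_1$ be as above. For $n\in\mathbb N$ put $W_i(y)=1+\min\{1,(n-|y|)_+\}\,(w_i(y)-1)$. These functions are bounded above and away from $0$, and Lipschitz, uniformly in $n$. For small $\ep$, the pair $u_i(x)=\ep W_i((x-x_0)/\ep)$ is admissible, and $\nabla u_\theta(x)=\nabla W_\theta((x-x_0)/\ep)$.

Apply Lemma \ref{conv}, divide by $\ep^N$ and let $\ep\to0$. By \eqref{leb}, the function $\theta\mapsto\int_{B_n}A(x_0,\nabla W_\theta)\,dy$ is convex. Since $W_\theta=w_\theta$ in $B_{n-1}$, the claim follows on dividing by $|B_n|$ and letting $n\to\infty$.
\end{proof}

\begin{Lem}\label{ray}
If $B\in\TT$, then $s\mapsto B(s^{1/r}\xi)$ is convex on $[0,\infty)$ for every $\xi$.
\end{Lem}

\begin{proof}
Let $\xi\ne0$. Let $\omega:\R\to(0,\infty)$ be continuous and $(1+L)$-periodic, with slope $1$ on $(0,1)$ and slope $-1/L$ on $(1,1+L)$. Testing with $w_i(y)=s_i^{1/r}\omega(\xi\cdot y)$ shows that
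$$s\mapsto B(s^{1/r}\xi)+L\,B(-s^{1/r}\xi/L)$$
is convex on $(0,\infty)$. As $L\to\infty$, the last term tends to $cs^{1/r}$, where $c=\lim_{\tau\downarrow0}B(-\tau\xi)/\tau\ge0$. This limit is concave in $s$, so the first term is convex.
\end{proof}

The next proposition is the heart of the converse.

\begin{pro}\label{key}
If $B\in\TT$ and $B(\xi)=o(|\xi|^2)$ as $\xi\to0$, then $B\in\PP$.
\end{pro}

\begin{proof}
\textbf{Step 1:} Regularization.

For an invertible matrix $M$, the Lagrangian $B(M\,\cdot)$ belongs to $\TT$, as one sees by replacing $w_i(y)$ with $w_i(M^Ty)$. Let $\rho_\delta$ be a smooth probability density on $\R^{N\times N}$ supported in $\{\|M-I\|<\delta\}$, where $\delta<1/2$. Then
$$B_\delta(\xi)=\int B(M\xi)\rho_\delta(M)\,dM$$
belongs to $\TT$. Fix $\xi_0\neq0$. For $\xi$ near $\xi_0$, write $\xi=T_\xi\xi_0$ with $T_\xi=I+(\xi-\xi_0)\xi_0^T/|\xi_0|^2$. A change of variables gives
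$$B_\delta(\xi)=\int B(M\xi_0)\,\rho_\delta(MT_\xi^{-1})\,|\det T_\xi|^{-N}dM.$$
So $B_\delta$ is smooth away from the origin, and
$$|D^jB_\delta(\xi_0)|\le C_\delta|\xi_0|^{-j}\sup_{|\xi|\le2|\xi_0|}B(\xi)=o(|\xi_0|^{2-j}),\qquad j=0,1,2.$$
Hence $B_\delta\in C^2(\R^N)$, with $\nabla B_\delta(0)=0$ and $D^2B_\delta(0)=0$. Since $B_\delta\to B$ pointwise and $\PP$ is closed under such limits, we may assume that $B$ itself has these properties.

Set $g(\xi,\eta)=G_B(\xi,\eta,1)$. As $G_B$ is a quadratic form in $(\eta,\psi)$, it suffices to prove $g\ge0$. For all fixed $\xi,\eta$ we have
\begin{equation}\label{flat}
g(0,\eta)=0,\qquad g(t\xi,t\eta)=o(t^2)\quad\text{as }t\to0.
\end{equation}

\textbf{Step 2:} A cell inequality.

Let $w,z$ be Lipschitz with compact support in $Q=(0,1)^N$, and extend them periodically. Apply \eqref{second} with $u=1+\ep w(y/\ep)$ and $\phi=1+\ep z(y/\ep)$. Since $B\in\TT$, we get
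$$\int_QG_B\Big(\nabla w,\nabla z,\frac{1+\ep z}{1+\ep w}\Big)dy\ge0.$$
Letting $\ep\to0$ yields $\int_Qg(\nabla w,\nabla z)\,dy\ge0$.

\textbf{Step 3:} Conclusion.

Define
$$R(\xi,\eta)=\inf_{w,z}\int_Qg(\xi+\nabla w,\eta+\nabla z)\,dy\in[-\infty,\infty),$$
with $w,z$ as in Step 2. Then $R\le g$ and $R(0,0)=0$. By Lemma \ref{rankone}, $R$ is convex in $\xi$ and in $\eta$ separately. Fix $\xi,\eta$ and let $0<t<1$. Convexity in the first variable and \eqref{flat} give
$$R(t\xi,\eta)\le tR(\xi,\eta)+(1-t)R(0,\eta)\le t\,g(\xi,\eta).$$
Convexity in the second variable and \eqref{flat} then give
$$R(t\xi,t\eta)\le tR(t\xi,\eta)+(1-t)R(t\xi,0)\le t^2g(\xi,\eta)+o(t^2).$$
Finally, we use separate convexity at the origin and bound the other three terms by \eqref{flat}:
$$0=4R(0,0)\le\sum_{\sigma_1,\sigma_2=\pm1}R(\sigma_1t\xi,\sigma_2t\eta)\le t^2g(\xi,\eta)+o(t^2).$$
Therefore $g(\xi,\eta)\ge0$.
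\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}

By Lemma \ref{freeze}, $B=A(x_0,\cdot)\in\TT$ for a.e.\ $x_0$. Lemma \ref{ray} and Proposition \ref{key} give the assertions that hold for all $N$ and $r$.

Lemma \ref{ray} also yields $B(t\xi)\le t^rB(\xi)$ for $0\le t\le1$. If $r>2$, it follows that $B(\xi)=o(|\xi|^2)$, so $B\in\PP$. If $N=1$, then $B(\xi)=B(\xi_+)+B(-\xi_-)$, and both terms belong to $\PP$ by Lemma \ref{ray} and Remark \ref{examples}.\qed

\begin{remark}\label{radial}
Let $A(x,\xi)=\Phi(x,H(x,\xi))$, where $H(x,\cdot)\not\equiv0$ is a positively $1$-homogeneous Lagrangian. By Theorem \ref{main} and Remark \ref{examples}, for every $N$ and $r$, $(DS_r)$ holds if and only if $s\mapsto\Phi(x,s^{1/r})$ is convex for a.e.\ $x$. This covers the variable exponent, double phase, Finsler and Musielak--Orlicz operators.
\end{remark}

\section{A counterexample for $1<r\le2$}

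For $\xi,\eta\in\R^2$ we write $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. Let $\Omega\subset\R^2$, let $u>0$ be locally Lipschitz, and let $\phi$ be Lipschitz with compact support in $\Omega$. In this section we set
\begin{equation}\label{vars}
\xi=\nabla u,\qquad\eta=\nabla\phi,\qquad\psi=\phi/u,\qquad\beta=u\nabla\psi=\eta-\psi\xi.
\end{equation}
The example rests on the fact that $\psi\,\xi\wedge\beta$ is a Jacobian. We need the following truncated form of this fact.

\subsection{A Jacobian estimate}

\begin{Lem}\label{jac}
For every $\ep>0$ there is a constant $C_\ep$, depending only on $\ep$, such that for all $u,\phi$ as above and every measurable set $E\subset\{|\xi|\le2\}$,
$$\Big|\int_E\psi\,\xi\wedge\beta\Big|\le\ep\int_E(\psi^2+|\beta|^2)+C_\ep\int_{\Omega\setminus E}(|\beta|^2+\psi^2|\xi|^4).$$
\end{Lem}

\begin{proof}
We use the Hodge decomposition, in the spirit of Iwaniec and Sbordone \cite{IS}. Let $P$ be the orthogonal projection of $L^2(\R^2;\R^2)$ onto divergence-free fields. It annihilates gradients. It is bounded in the $L^4$ norm, because its entries are products of Riesz transforms \cite[Chapters II and III]{St}. By Plancherel's theorem,
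$$\int PY_1\wedge PY_2=\int(I-P)Y_1\wedge(I-P)Y_2=0.$$
Consequently, for all $Y_1,Y_2\in L^2(\R^2;\R^2)$,
\begin{equation}\label{hodge}
\int Y_1\wedge Y_2=\int PY_1\wedge Y_2+\int Y_1\wedge PY_2.
\end{equation}

Fix a real function $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. Put
$$\gamma_j(s)=s\,e^{i\log|s|}\chi(\log|s|-j),\qquad S_j=\{e^{j-1}<|\psi|<e^{j+1}\},$$
with $\gamma_j(0)=0$. Then $|\gamma_j(s)|\le C|s|$, $|\gamma_j'|\le C$ and $\operatorname{Im}(\overline{\gamma_j}\gamma_j')=s\,\chi(\log|s|-j)^2$.

Write $u\gamma_j(\psi)=f_1+if_2$. The real functions $f_1,f_2$ are Lipschitz with compact support, and we extend them by zero. Their gradients vanish outside $S_j$, and
$$\nabla f_1+i\nabla f_2=\gamma_j(\psi)\xi+\gamma_j'(\psi)\beta,\qquad\nabla f_1\wedge\nabla f_2=\chi(\log|\psi|-j)^2\,\psi\,\xi\wedge\beta.$$
Define
$$m_j=\int_{S_j\cap E}(\psi^2+|\beta|^2),\qquad n_j=\int_{S_j\setminus E}(|\beta|^2+\psi^2|\xi|^4).$$
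The fields $Y_l=\mathbf 1_E\nabla f_l$ vanish outside $S_j\cap E$ and satisfy $\|Y_l\|_2\le Cm_j^{1/2}$. Moreover $PY_l=-P(\mathbf 1_{\Omega\setminus E}\nabla f_l)$. On the right, we estimate the part containing $\beta$ in $L^2$ and the part containing $\xi$ in $L^4$. Since $|\psi|$ is comparable to $e^j$ on $S_j$, we obtain
$$\|PY_l\|_{L^2(S_j\cap E)}\le Cn_j^{1/2}+C|S_j\cap E|^{1/4}(e^{2j}n_j)^{1/4}\le C\big(n_j^{1/2}+m_j^{1/4}n_j^{1/4}\big).$$
By \eqref{hodge} and Young's inequality,
$$\Big|\int_E\nabla f_1\wedge\nabla f_2\Big|\le C\big(m_j^{1/2}n_j^{1/2}+m_j^{3/4}n_j^{1/4}\big)\le\frac\ep2m_j+\frac{C_\ep}2n_j.$$
Each point lies in at most two of the sets $S_j$, so summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We take $N=2$ until the last step.

\textbf{Step 1:} The unperturbed Lagrangian.

Let $A_0(\xi)=\frac12|\xi|^2+\frac14|\xi|^4$. For a $p$-homogeneous $B\in C^2$, Euler's identities give, with $\beta=\eta-\psi\xi$,
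$$G_B=D^2B(\xi)\beta\cdot\beta+(p-r)\big(2\psi\nabla B(\xi)\cdot\beta+\psi^2\nabla B(\xi)\cdot\xi\big).$$
For $B=|\xi|^2/2$ this equals $(r-1)|\beta|^2+(2-r)|\beta+\psi\xi|^2$. For $B=|\xi|^4/4$ it is at least
$$3(\xi\cdot\beta)^2+(4-r)\big(2\psi|\xi|^2\,\xi\cdot\beta+\psi^2|\xi|^4\big)\ge\tfrac13(4-r)(r-1)\psi^2|\xi|^4.$$
Hence, with $c_0=\frac23(r-1)$,
\begin{equation}\label{out}
G_{A_0}\ge c_0\big(|\beta|^2+\psi^2|\xi|^4\big).
\end{equation}

At $e_1=(1,0)$ we have $\nabla A_0=2e_1$ and $D^2A_0=\diag(4,2)$. Put $k=6-2r$ and $\nu=(k,2)/\sqrt{k+2}$. A direct computation gives
$$\Gamma(\eta,\psi):=G_{A_0}(e_1,\eta,\psi)-(\nu\cdot\eta)^2=\frac{2k}{k+2}(\eta_1-\eta_2)^2+2(r-1)(\psi-\eta_1)^2.$$
Taking $\psi=0$ shows that $\diag(4,2)-\nu\otimes\nu$ is positive definite.

The form $\Gamma$ is nonnegative and vanishes only on the line $\eta_1=\eta_2=\psi$, where $\psi\eta_2=\psi^2$. So $\Gamma+\kappa_0\psi\eta_2$ is positive definite for some $\kappa_0>0$. Since $\Gamma\ge(\kappa/\kappa_0)\Gamma$ for $\kappa\le\kappa_0$, there is $c_1>0$ such that
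\begin{equation}\label{fins}
\Gamma(\eta,\psi)+\kappa\psi\eta_2\ge c_1\kappa(|\eta|^2+\psi^2)\qquad\text{for }0<\kappa\le\kappa_0.
\end{equation}

\textbf{Step 2:} The perturbation.

For $0<\delta<1/2$, choose $\chi_\delta\in C_c^\infty(B_\delta)$ with $0\le\chi_\delta\le1$, $\chi_\delta=1$ near $0$, and
$$|y||\nabla\chi_\delta|+|y|^2|D^2\chi_\delta|\le\delta.$$
A slowly varying function of $\log|y|$ will do. With $y=\xi-e_1$, set
$$A(\xi)=A_0(\xi)-\tfrac{1+\delta}2\,\chi_\delta(y)\,(\nu\cdot y)^2.$$
For $|y|<\delta$ we have
$$\nabla A=2e_1+O(\delta),\qquad D^2A=\diag(4,2)-\chi_\delta(y)\,\nu\otimes\nu+O(\delta),$$
with constants depending only on $r$. Thus, for small $\delta$, $A$ is a smooth uniformly convex Lagrangian. It does not belong to $\PP$, because
$$G_A\big(e_1,(1,1),1\big)=-\delta(k+2)<0.$$
For $|y|<\delta$ we also have $G_A\ge\Gamma-C\delta(|\eta|^2+\psi^2)$ and $\xi\wedge\beta=\xi\wedge\eta=\eta_2+O(\delta|\eta|)$. By \eqref{fins}, there is $C_1=C_1(r)$ such that
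\begin{equation}\label{in}
G_A\ge(c_1\kappa-C_1\delta)(|\eta|^2+\psi^2)-\kappa\,\psi\,\xi\wedge\beta\qquad\text{if }|\xi-e_1|<\delta.
\end{equation}

\textbf{Step 3:} $A$ satisfies $(DS_r)$.

Fix the constants in the following order: $\ep=c_1/18$, then $\kappa=\min\{\kappa_0,c_0/C_\ep\}$, then $\delta$ small with $C_1\delta\le c_1\kappa/2$. Given $u$ and $\phi$, use the notation \eqref{vars} and let $E=\{|\nabla u-e_1|<\delta\}$. On $E$ we have $\psi^2+|\beta|^2\le9(|\eta|^2+\psi^2)$. Outside $E$ we have $G_A=G_{A_0}$. By \eqref{out}, \eqref{in} and Lemma \ref{jac},
\begin{align*}
\int_\Omega G_A(\xi,\eta,\psi)\ge{}&\Big(\frac{c_1\kappa}2-9\kappa\ep\Big)\int_E(|\eta|^2+\psi^2)\\
&+(c_0-\kappa C_\ep)\int_{\Omega\setminus E}(|\beta|^2+\psi^2|\xi|^4)\ \ge\ 0.
\end{align*}
For an admissible pair, take $u=u_\theta$ and $\phi=\dot u_\theta$. By \eqref{second}, the function $e$ of Lemma \ref{conv} satisfies $e''\ge0$. So $(DS_r)$ holds.

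\textbf{Step 4:} Conclusion.

For $N>2$, use $A(\xi_1,\xi_2)+\sum_{i\ge3}(\xi_i^2/2+\xi_i^4/4)$. The first term satisfies $(DS_r)$ by Step 3 and Fubini's theorem, and the remaining sum belongs to $\PP$. Condition (b) fails on the plane $\xi_3=\dots=\xi_N=0$.

Finally, suppose that a class $\mathcal C$ as in the statement exists. It contains $\lambda A$ for every $\lambda>0$. Hence $b(x)A(\xi)$ satisfies $(DS_r)$ for every weight $b$ as in Theorem \ref{main} (iii). This forces $A\in\PP$, a contradiction.\qed

\section{Application to quasilinear elliptic equations}

We assume $(A1)$ and $(A2)$. For $|\alpha_1|,|\alpha_2|\le M$, they give
$$A(x,\alpha_1\xi+\alpha_2\eta)\le C_M\big(A(x,\xi)+A(x,\eta)+|k_0(x)|\big).$$
Hence $X$ is a vector space containing the compactly supported Lipschitz functions. It is stable under truncations and under \eqref{path}, since the latter is a Lipschitz function of $(u_0,u_1)$. By convexity, the derivative of $\E$ at $u\in X$ in the direction $\varphi\in X$ is $\int_\Omega a(x,\nabla u)\cdot\nabla\varphi$. Also $a(x,0)=0$, because $A(x,\cdot)$ is minimal at $0$.

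\subsection{Uniqueness implies convexity}

In this subsection only, $r$ may be a function in $L^\infty(\Omega)$ with $\operatorname{ess\,inf}r>1$. The proof adapts a classical principle, going back to Asplund \cite{As}: a functional is convex if all its linear perturbations have a unique minimizer.

\begin{pro}\label{asp}
Suppose that, for all $\ep>0$ and $h\in L^\infty(\Omega)$, problem \eqref{bvp} with $f=\ep+h\,t^{r-1}-\ep t^{2r-1}$ has at most one solution. Then $(H_r)$ holds.
\end{pro}

\begin{proof}
Fix $\ep>0$. For $v\in L^2(\Omega)$ with $v\ge0$ and $v^{1/r}\in X$, set
$$\FF(v)=\E(v^{1/r})+\ep\int_\Omega\Big(\frac{v^2}{2r}-v^{1/r}\Big)dx,$$
and set $\FF(v)=+\infty$ otherwise. It suffices to prove that $\FF$ is convex and then let $\ep\to0$.

Since $v^{1/r}\le1+v$, we have $\FF(v)\ge c\|v\|_2^2-C$. If $\FF(v_n)$ is bounded, then $v_n^{1/r}$ is bounded in $W_0^{1,p_0}$. A subsequence of $v_n$ therefore converges a.e.\ and weakly in $L^2$. By the weak lower semicontinuity of $\E$, Fatou's lemma and Vitali's theorem, $\FF$ is sequentially weakly lower semicontinuous on $L^2$. So $\FF(v)-\int hv$ has a minimizer $v_h$ for each $h\in L^\infty$.

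\textbf{Step 1:} The minimizer $v_h$ is unique.

Let $f(x,t)=\ep+rh\,t_+^{r-1}-\ep t_+^{2r-1}$ and $J(w)=\E(w)-\int_\Omega\int_0^wf(x,t)\,dt\,dx$. The function $u=v_h^{1/r}$ minimizes $J$ among the nonnegative $w\in X$ with $w^r\in L^2$. For some $M$ we have $f<0$ when $t\ge M$, and comparison with $\min\{u,M\}$ gives $u\le M$. Since $J(w_+)\le J(w)$, the function $u$ minimizes $J$ on $X\cap L^\infty$. So it satisfies the weak form of the equation.

We now test with $\varphi(1-u/\tau)_+$, where $0\le\varphi\in C_c^\infty(\Omega)$ and $\tau>0$. As $a(x,\xi)\cdot\xi\ge0$, we get
$$\int_\Omega f(x,u)\,\varphi\,(1-u/\tau)_+\le\int_\Omega(1-u/\tau)_+\,a(x,\nabla u)\cdot\nabla\varphi.$$
Let $\tau\to0$. The left side tends to $\ep\int_{\{u=0\}}\varphi$. The right side tends to $0$, since $\nabla u=0$ a.e.\ on $\{u=0\}$. Thus $u>0$ a.e., and $u$ is a solution of \eqref{bvp}. By hypothesis it is unique.

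\textbf{Step 2:} $\FF$ is convex.

Let $\FF^*(h)=\int hv_h-\FF(v_h)\ge0$. Let $V_n\subset L^\infty$ be increasing finite-dimensional spaces whose union is dense in $L^2$, and let $\Pi_n$ be the orthogonal projection onto $V_n$. By uniqueness, coercivity and lower semicontinuity, $h\mapsto v_h$ is continuous from $V_n$ to $L^2$ with the weak topology. Since
$$\int(h'-h)v_h\le\FF^*(h')-\FF^*(h)\le\int(h'-h)v_{h'},$$
the restriction of $\FF^*$ to $V_n$ is differentiable, with gradient $\Pi_nv_h$.

Let $\bar v=(1-\theta)\bar v_0+\theta\bar v_1$, and assume $L=(1-\theta)\FF(\bar v_0)+\theta\FF(\bar v_1)<\infty$. Then $\int h\bar v-\FF^*(h)\le L$ for all $h\in L^\infty$. Let $h_n$ maximize
$$\int h\bar v-\FF^*(h)-\frac1{2n}\|h\|_2^2$$
over $V_n$, and put $v_n=v_{h_n}$. Then $\Pi_n(\bar v-v_n)=h_n/n$, and therefore
$$L\ge\int h_n\bar v-\FF^*(h_n)=\FF(v_n)+\frac1n\|h_n\|_2^2.$$
Hence $(v_n)$ is bounded in $L^2$ and $\|\Pi_n(\bar v-v_n)\|_2^2\le C/n$. So $v_n\rightharpoonup\bar v$, and $\FF(\bar v)\le\liminf\FF(v_n)\le L$.
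\end{proof}

\subsection{Proof of Theorem \ref{bo}}

Proposition \ref{asp} shows that $(U_r)$ implies $(H_r)$. For the converse we follow the convexity argument of \cite{BF1}. Let $u_0,u_1\le M$ be two solutions and set $q_\theta=(u_\theta-u_0)/\theta$. By $(H_r)$, the convexity of $A(x,\cdot)$ and the equation,
$$\E(u_1)-\E(u_0)\ge\frac{\E(u_\theta)-\E(u_0)}\theta\ge\int_\Omega a(x,\nabla u_0)\cdot\nabla q_\theta=\int_\Omega f(x,u_0)\,q_\theta.$$
Since $u_\theta$ is concave in $\theta$, we have $q_\theta\ge u_1-u_0$, and $q_\theta$ increases to $(u_1^r-u_0^r)/(ru_0^{r-1})$ as $\theta\downarrow0$. Moreover $f(x,u_0)/u_0^{r-1}\ge f(x,M)/M^{r-1}\ge-C$. So we may use dominated convergence for the negative part of $f(x,u_0)$ and monotone convergence for the positive part. We obtain
$$r\big(\E(u_1)-\E(u_0)\big)\ge\int_\Omega\frac{f(x,u_0)}{u_0^{r-1}}(u_1^r-u_0^r)\,dx,$$
where the integrand is bounded below, hence integrable. Adding the same inequality with the indices exchanged gives
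$$\int_\Omega\Big(\frac{f(x,u_0)}{u_0^{r-1}}-\frac{f(x,u_1)}{u_1^{r-1}}\Big)(u_1^r-u_0^r)\,dx\le0.$$
The integrand is positive wherever $u_0\ne u_1$. So $u_0=u_1$ a.e., and $(U_r)$ holds.

Assume now that $A(x,\cdot)\in\PP$ for a.e.\ $x$. We claim that, almost everywhere,
$$A(x,\nabla u_\theta)\le(1-\theta)A(x,\nabla u_0)+\theta A(x,\nabla u_1).$$
Where $u_0u_1>0$, this follows from (b) and \eqref{AF}. On $\{u_0=0\}$ we have $\nabla u_\theta=\theta^{1/r}\nabla u_1$ a.e., and $A(x,\theta^{1/r}\xi)\le\theta A(x,\xi)$ by (a). The set $\{u_1=0\}$ is treated in the same way. This proves $(H_r)$.

Finally, assume $(H_r)$ and take an admissible pair coinciding outside a compact set $K$. Let $0\le\chi\in C_c^\infty(\Omega)$ be equal to $1$ near $K$. By $(H_r)$, the function $\theta\mapsto\E(\chi u_\theta)$ is convex. It differs by a constant from the function $e$ of Lemma \ref{conv}, so $(DS_r)$ holds. The last assertion of the theorem now follows from Theorem \ref{main} (ii).\qed

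\subsection{Proof of Corollary \ref{px}}

The function $s\mapsto s^{p(x)/r}$ is convex exactly when $r\le p(x)$. So (i) follows from Remarks \ref{examples} and \ref{radial} and Theorem \ref{bo}.

For (ii), by Proposition \ref{asp} with $r=p(x)$, it suffices to find a path in $X\cap L^\infty$ along which $u^{p(x)}$ is affine and $\E$ is not convex. There is a point where $\nabla p\ne0$ and $p\ne2$. So there are a ball $D\Subset\Omega$ and a unit vector $n$ such that
$$(2^{p-2}-1)\,n\cdot\nabla p>0\quad\text{in }D.$$
Let $\omega$ be the $\frac32$-periodic function which rises from $1$ to $2$ with slope $2$ and returns to $1$ with slope $-1$. For a constant $p$, the mean value of $\omega|\omega'|^{p-2}\omega'$ is $2^{p-2}-1$.

Take $0\not\equiv\psi\in C_c^\infty(D)$, and $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $D$. For $\tau>0$ and small $|\theta|$, set
$$u=\tau\chi(x)\,\omega(n\cdot x/\tau),\qquad U_\theta=u\,(1+\theta p\psi)^{1/p}.$$
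Then $U_\theta^p$ is affine in $\theta$. The first two derivatives of $U_\theta$ at $\theta=0$ are $u\psi$ and $-(p-1)u\psi^2$. Since $|\nabla u|\in\{1,2\}$ a.e.\ in $D$, we may differentiate $\E(U_\theta)$ twice. Using $D^2_\xi A(x,\xi)\xi=(p-1)a(x,\xi)$, we find
\begin{align*}
\frac{d^2}{d\theta^2}\Big|_{\theta=0}\E(U_\theta)&=\int_D\Big(u^2D_\xi^2A(x,\nabla u)\nabla\psi\cdot\nabla\psi-u\psi^2\,a(x,\nabla u)\cdot\nabla p\Big)dx\\
&=-\tau\int_D(2^{p-2}-1)\,\psi^2\,n\cdot\nabla p\,dx+o(\tau)
\end{align*}
as $\tau\to0$, by the Riemann--Lebesgue lemma. This is negative for small $\tau$.\qed

\appendix
\section{Appendix}

The following lemma is classical (compare \cite[Chapter 6]{D}). We include the proof because no lower bound on $g$ is available in Section 3.

\begin{Lem}\label{rankone}
Let $g:\R^{2\times N}\to\R$ be continuous and $Q=(0,1)^N$. Let $R(Z)\in[-\infty,\infty)$ be the infimum of $\int_Qg(Z+\nabla W)\,dy$ over all Lipschitz maps $W:Q\to\R^2$ with compact support. If $Z_1-Z_2$ has rank one and $0<\tau<1$, then
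$$R(\tau Z_1+(1-\tau)Z_2)\le\tau R(Z_1)+(1-\tau)R(Z_2).$$
In particular, $R$ is convex in each row of $Z$.
\end{Lem}

\begin{proof}
Write $Z_1-Z_2=d\otimes n$ and $Z=\tau Z_1+(1-\tau)Z_2$. Let $\omega$ be continuous and $1$-periodic, with slope $1-\tau$ on $(0,\tau)$ and slope $-\tau$ on $(\tau,1)$. Put
$$W_j(y)=j^{-1}\min\big\{1,(j\operatorname{dist}(y,\partial Q)-1)_+\big\}\,\omega(j\,n\cdot y)\,d.$$
The gradients $\nabla W_j$ are uniformly bounded. Moreover $Z+\nabla W_j$ equals $Z_1$ and $Z_2$ on two disjoint open sets whose measures tend to $\tau$ and $1-\tau$.

Given real numbers $\lambda_l>R(Z_l)$, choose competitors $W^{(l)}$ with $\int_Qg(Z_l+\nabla W^{(l)})<\lambda_l$. Fill the two open sets, up to measure $1/j$, with finitely many disjoint cubes parallel to $Q$. In each cube, add to $W_j$ a rescaled copy of the corresponding $W^{(l)}$. Letting $j\to\infty$ gives $R(Z)\le\tau\lambda_1+(1-\tau)\lambda_2$.
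\end{proof}

\end{document}
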